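# Continuity of the Complex Monge-Ampère Operator without Quasi-continuity

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Throughout, $\Omega$ is a bounded open set in $\mathbb C^n$, and $PSH(\Omega)$ is the cone of plurisubharmonic (psh) functions on it. We write $d^c=i(\bar\partial-\partial)$ and $\beta=dd^c|z|^2$. For a locally bounded psh function $u$ and a closed positive current $T$, one defines $dd^cu\wedge T=dd^c(uT)$, see [B-T]. This current is closed and positive, as one sees by regularizing $u$. Iterating from right to left gives the products $dd^cu_1\wedge\dots\wedge dd^cu_k$. They are local and additive in each factor, and a smooth factor acts by ordinary exterior multiplication.

The operator $(dd^c)^n$ is not continuous for the $L^1_{loc}$ topology, see [C1] and [L]. The main theorem of Xing's paper [X1], Theorem 1 below, has two parts: (i) convergence in the capacity $C_{n-1}$ gives $(dd^cu_j)^n\to(dd^cu)^n$, and (ii) convergence in $C_n$ gives $u_j(dd^cu_j)^n\to u(dd^cu)^n$. Xing argues by induction on the degree and uses the quasi-continuity of psh functions at each step. Quasi-continuity in turn rests on the monotone convergence theorem of [B-T].

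A shorter proof of (i), by a telescoping sum, is known. I recall it from Kołodziej's memoir [K, Chapter 1], where statements of type (ii) are then obtained from quasi-continuity. Cegrell [C2] integrates by parts against psh test functions in his energy classes. Xing [X2] and Hiep [H] allow psh weights and unbounded potentials. All the proofs of (ii) that I know depend on quasi-continuity or on the convergence theory of [B-T].

In section 1 we prove both parts at once, directly from the definition of the products. We use no quasi-continuity, no convergence theorem for Monge-Ampère measures, and no induction on the convergence statement. We do not even need the products to be commutative. The point is that the telescoping argument survives when the test function $\chi$ is multiplied by a bounded psh function $g$, because $\pm dd^c(\chi g)$ is dominated by $dd^c$ of a bounded psh function. This domination is a form of the classical fact that a product of bounded psh functions is a difference of psh functions, used for instance in [H-T-T]. Part (ii) then costs one more pointwise inequality than part (i).

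Section 2 is not needed for Theorem 1. It gives a short proof of the converse results in [X1], which show that the theorem is sharp.

## 1. Continuity of $(dd^c)^n$ in capacity

For $l=n-1$ or $n$ and a Borel set $E\subset\Omega$, put
$$C_l(E)=\sup\Big\{\int_E(dd^cw)^l\wedge\beta^{n-l};\ w\in PSH(\Omega),\ 0<w<1\Big\}.$$
By inner regularity, $C_{n-1}$ agrees on Borel sets with the inner capacity of [X1]. We say that $u_j\to u$ in $C_l$-capacity on $E$ if $C_l(E\cap\{|u_j-u|>\delta\})\to0$ for every $\delta>0$.

Boundedness of $\Omega$ is tacit in [X1]. Some such restriction is needed, since $C_n$ vanishes identically when $\Omega=\mathbb C^n$. On an unbounded set one takes capacities relative to bounded open subsets, and the theorem, being local, is unchanged.

**Theorem 1** (Xing). *Let $u_j$ be a locally uniformly bounded sequence in $PSH(\Omega)$, and let $u\in PSH(\Omega)\cap L^\infty_{loc}(\Omega)$.*

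*(i) If $u_j\to u$ in $C_{n-1}$-capacity on every $E\subset\subset\Omega$, then $(dd^cu_j)^n\to(dd^cu)^n$ as currents.*

*(ii) If $u_j\to u$ in $C_n$-capacity on every $E\subset\subset\Omega$, then $u_j(dd^cu_j)^n\to u(dd^cu)^n$ as currents.*

Fix a ball $B(a,3r)\subset\subset\Omega$, and put $B'=B(a,r)$ and $B=B(a,2r)$. By a partition of unity it suffices to test against a real function $\chi\in C_0^\infty(B')$ with $|\chi|\le1$. For a bounded Borel function $f$ on $B'$, set
$$\|f\|_l=\sup\Big\{\int_{B'}|f|\,(dd^cw)^l\wedge\beta^{n-l};\ w\in PSH(B),\ 0<w<1\Big\}.$$
If $w_1,\dots,w_l\in PSH(B)$ and $|w_i|\le L$, then
$$\int_{B'}|f|\,dd^cw_1\wedge\dots\wedge dd^cw_l\wedge\beta^{n-l}\le(2lL+2)^l\,\|f\|_l.\tag{1}$$
To see this, take $w=\frac12+(w_1+\dots+w_l)/(2lL+2)$ and expand $(dd^cw)^l$ into positive terms.

The first lemma is a standard restatement of the hypothesis.

**Lemma 1.** *If the Borel functions $f_j$ are uniformly bounded on $B'$ and tend to $0$ in $C_l$-capacity on $B'$, then $\|f_j\|_l\to0$.*

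*Proof.* Let $w\in PSH(B)$ with $0<w<1$, and put $\mu=(dd^cw)^l\wedge\beta^{n-l}$. Then $\mu(B')\le A_1$ with $A_1$ independent of $w$. This is the Chern-Levine-Nirenberg estimate. It follows by applying $l$ times, with nested cut-off functions $\psi$, the inequality
$$\int\psi\,dd^cw\wedge T=\int w\,dd^c\psi\wedge T\le A_\psi\int_{\operatorname{supp}\psi}\beta\wedge T.$$

Put $\rho=|z-a|^2/r^2-1$. The function equal to $\max(w,\rho)$ in $B$ and to $\rho$ elsewhere is psh and positive in $\Omega$. It equals $w$ in $B'$, and it is bounded independently of $w$. Hence $\mu\le A_2C_l$ on Borel subsets of $B'$, with $A_2$ independent of $w$. For every $\delta>0$ we get
$$\|f_j\|_l\le A_1\delta+A_2\sup_{B'}|f_j|\;C_l\big(B'\cap\{|f_j|>\delta\}\big).$$
Let $j\to\infty$ and then $\delta\to0$. ∎

**Lemma 2.** *Let $g,u,v,w_1,\dots,w_{n-1}$ be psh in $B(a,3r)$ and bounded in absolute value by $M$. For $0\le k\le n-1$ put*
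$$R=dd^cw_1\wedge\dots\wedge dd^cw_k\wedge dd^c(v-u)\wedge dd^cw_{k+1}\wedge\dots\wedge dd^cw_{n-1}.$$
*Then, with a constant $A$ depending only on $n$, $B$, $\chi$ and $M$,*
$$\Big|\int\chi R\,\Big|\le A\,\|v-u\|_{n-1},\qquad\Big|\int\chi gR\,\Big|\le A\,\|v-u\|_n.$$

*Proof.* Suppose first that $g,w_1,\dots,w_k$ are smooth psh functions on $B$, bounded by $M$ in absolute value. Let $S=dd^cw_1\wedge\dots\wedge dd^cw_{n-1}$. The definition of $dd^c$ on currents gives
$$\int\chi gR=\int(v-u)\,dd^c(\chi g)\wedge S.\tag{2}$$
Choose $A_0$, depending only on $\chi$ and $M$, so large that
$$\pm dd^c\chi\le A_0\beta\qquad\text{and}\qquad d\chi\wedge d^c\chi\pm g\,dd^c\chi\le A_0\beta.$$
The first estimate follows from (2) with $g=1$, together with (1).

For the second estimate, the positivity of $d(g\mp\chi)\wedge d^c(g\mp\chi)$ yields
$$\begin{aligned}\pm dd^c(\chi g)&=\pm\big(\chi\,dd^cg+d\chi\wedge d^cg+dg\wedge d^c\chi+g\,dd^c\chi\big)\\&\le dd^cg+dg\wedge d^cg+A_0\beta\ \le\ dd^ch,\end{aligned}$$
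where $h=\frac12(g+M+1)^2+A_0|z|^2$. This function is psh, and its bound on $B$ involves no derivative of $g$. By (2) and (1),
$$\Big|\int\chi gR\,\Big|\le\int_{B'}|v-u|\,dd^ch\wedge S\le A\,\|v-u\|_n.$$

In general, apply these estimates to standard regularizations of $g,w_1,\dots,w_k$. These obey the same bound $M$ on $B$ and converge at every point. Now remove the regularizations one at a time, in the order $w_k,\dots,w_1,g$. When the turn of $w_i$ comes, everything to its left is a fixed test form, and everything to its right is a fixed current $Q$ with measure coefficients. By dominated convergence $w_i^\varepsilon Q\to w_iQ$, and so $dd^c(w_i^\varepsilon Q)\to dd^c(w_iQ)$. The last step is $g^\varepsilon R\to gR$, again by dominated convergence. The right hand sides of the two estimates do not change, so the lemma follows. ∎

*Proof of Theorem 1.* Choose $M$ with $|u_j|,|u|\le M$ on $B(a,3r)$, and put
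$$P_{j,k}=(dd^cu)^k\wedge(dd^cu_j)^{n-k},\qquad 0\le k\le n.$$
Then $(dd^cu_j)^n-(dd^cu)^n$ is the sum of the $n$ differences $P_{j,k}-P_{j,k+1}$. Each difference has the form $R$ of Lemma 2, with $v=u_j$. Therefore
$$\Big|\int\chi\big((dd^cu_j)^n-(dd^cu)^n\big)\Big|\le nA\,\|u_j-u\|_{n-1}.$$
Next write
$$u_j(dd^cu_j)^n-u(dd^cu)^n=(u_j-u)(dd^cu_j)^n+u\big((dd^cu_j)^n-(dd^cu)^n\big).$$
Apply (1) to the first term, and Lemma 2 with $g=u$ to the second. With $A'$ independent of $j$, this gives
$$\Big|\int\chi\big(u_j(dd^cu_j)^n-u(dd^cu)^n\big)\Big|\le A'\,\|u_j-u\|_n.$$
Both assertions now follow from Lemma 1. ∎

*Remark.* In [X1] the function $u$ must be approximated by continuous functions simultaneously for all the measures of the sequence. That is the role of quasi-continuity. Here the estimate is uniform in the regularization, which can therefore be removed while $j$ is fixed. Pointwise convergence is then enough.

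## 2. Sharpness of the conditions

In this section only, we use the following theorem of [B-T]. If $v_0^m,\dots,v_p^m$ are psh functions decreasing to locally bounded psh functions $v_0,\dots,v_p$, then
$$v_0^m\,dd^cv_1^m\wedge\dots\wedge dd^cv_p^m\to v_0\,dd^cv_1\wedge\dots\wedge dd^cv_p$$
as currents. In particular, the products are commutative.

The next lemma replaces the repeated use of the Schwarz inequality in [X1]. Its first step is the integration by parts of Błocki [B], which also underlies Lemma 1 of [X1]. Its second step is a classical inequality of Hardy type.

**Lemma 3.** *Let $u,v\in PSH(\Omega)\cap L^\infty_{loc}(\Omega)$ agree outside a compact set, and let $1\le l\le n$. Put*
$$J_l(u,v)=\int_\Omega(u-v)\big((dd^cv)^l-(dd^cu)^l\big)\wedge\beta^{n-l}.$$
*Then for every $w\in PSH(\Omega)$ with $0<w<1$,*
$$\int_\Omega|v-u|^{l+1}(dd^cw)^l\wedge\beta^{n-l}\le e\,2^{l-2}(l+1)!\,J_l(u,v).$$

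*Proof.* Assume first that $u,v,w$ are smooth, and put $f=v-u$ and $\omega=dd^c(u+v)$. Let $S$ be a wedge product of $n-1$ smooth closed positive $(1,1)$-forms. For $p\ge3$ we have $dd^c|f|^p\ge-p|f|^{p-1}\omega$, and so
$$\int|f|^p\,dd^cw\wedge S=\int(w-1)\,dd^c|f|^p\wedge S\le p\int|f|^{p-1}\omega\wedge S.\tag{3}$$
Stokes' theorem applied to $f^2\,d^ce^w\wedge S$ gives
$$\begin{aligned}\int f^2e^w(dd^cw+dw\wedge d^cw)\wedge S&=-2\int fe^w\,df\wedge d^cw\wedge S\\&\le\int e^w(f^2dw\wedge d^cw+df\wedge d^cf)\wedge S.\end{aligned}$$
Cancelling the common term and using $1\le e^w\le e$, we get
$$\int f^2\,dd^cw\wedge S\le e\int df\wedge d^cf\wedge S.\tag{4}$$
Use (3) for $p=l+1,\dots,3$, and then (4). This bounds the integral in the lemma by
$$\tfrac e2\,(l+1)!\int df\wedge d^cf\wedge\omega^{l-1}\wedge\beta^{n-l}.$$
Since $\omega^{l-1}\le2^{l-1}\sum_{k=0}^{l-1}(dd^cu)^k\wedge(dd^cv)^{l-1-k}$, an integration by parts shows that the last integral is at most $2^{l-1}J_l(u,v)$.

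In general, regularize $u,v,w$ in a neighbourhood of the support of $f$. First remove the regularization of $w$, using the theorem quoted above. Then remove that of $u$ and $v$, using dominated convergence on the left and the same theorem on the right. ∎

**Theorem 2** (Xing). *Let $u_j$ and $u$ be as in Theorem 1, and assume that $u_j=u$ outside a fixed set $E\subset\subset\Omega$. Limits of measures below are in the sense of currents.*

*(i) $u_j\to u$ in $C_n$-capacity on $\Omega$ if and only if $u_j(dd^cu_j)^n$, $u(dd^cu_j)^n$ and $u_j(dd^cu)^n$ all tend to $u(dd^cu)^n$.*

*(ii) $u_j\to u$ in $C_{n-1}$-capacity on $\Omega$ if and only if $(dd^cu_j)^n$, $(dd^cu_j)^{n-1}\wedge dd^cu$ and $(dd^cu)^{n-1}\wedge dd^cu_j$ all tend to $(dd^cu)^n$.*

*(iii) For $n=2$, $u_j\to u$ in $C_1$-capacity on $\Omega$ if and only if $(dd^cu_j)^2\to(dd^cu)^2$ and $u_j\to u$ in $L^1_{loc}(\Omega)$.*

*(iv) If for each $j$ either $u_j\ge u$ or $u_j\le u$, then $u_j\to u$ in $C_{n-1}$-capacity on $\Omega$ if and only if $(dd^cu_j)^n\to(dd^cu)^n$.*

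*Proof.* Put $f_j=u_j-u$. For the direct implications, Lemma 1 gives $\|f_j\|_l\to0$. Lemma 2 then controls each $P_{j,k}-P_{j,k+1}$ when $l=n-1$, and its product with $u$ when $l=n$. Inequality (1) controls the remaining terms $f_j(dd^cu_j)^n$, $f_j(dd^cu)^n$ and $|f_j|\beta^n$.

For the converses, Lemma 3 and Chebyshev's inequality reduce the problem to showing that $J_l(u,u_j)\to0$. Fix $\theta\in C_0^\infty(\Omega)$ equal to $1$ near $\overline E$.

(i) Insert $\theta$ in the integral $J_n(u,u_j)$ and expand the product. The four resulting terms cancel in the limit.

(ii) Let $n\ge2$. Since $dd^c(\theta|z|^2)=\beta$ near the support of $f_j$,
$$J_{n-1}(u,u_j)=-\int\theta|z|^2\,\big(P_{j,0}-P_{j,1}-P_{j,n-1}+P_{j,n}\big)\to0.$$

(iii) A psh function $v$ with $|v|\le M$ satisfies $2\,dv\wedge d^cv\le dd^c(v+M)^2$. So the $f_j$ are bounded in $W^{1,2}$, and hence tend to $0$ weakly there. For a test function $\psi$,
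$$\int\psi\,dd^cf_j\wedge dd^cu=\int f_j\,dd^cu\wedge dd^c\psi=-\int df_j\wedge d^cu\wedge dd^c\psi\to0,$$
where the second equality follows by regularizing $f_j$. Now (ii) applies.

(iv) Let $n\ge2$. Since $f_j$ has constant sign,
$$\begin{aligned}J_{n-1}(u,u_j)&\le\int|f_j|\sum_{k=0}^{n-1}(dd^cu)^k\wedge(dd^cu_j)^{n-1-k}\wedge\beta\\&=\Big|\int\theta|z|^2\big((dd^cu_j)^n-(dd^cu)^n\big)\Big|\to0.\end{aligned}$$

It remains to treat (ii) and (iv) for $n=1$, when $C_0$ is a multiple of area. The measures $dd^cf_j$ have bounded total variation, are supported in $\overline E$, and tend weakly to $0$. Their logarithmic potentials, which are a fixed multiple of $f_j$, therefore tend to $0$ in $L^1(\Omega)$. ∎

## References

[B] Z. Błocki, *Estimates for the complex Monge-Ampère operator*. Bull. Polish Acad. Sci. Math. **41** (1993), 151-157.

[B-T] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*. Acta Math. **149** (1982), 1-40.

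[C1] U. Cegrell, *Discontinuité de l'opérateur de Monge-Ampère complexe*. C. R. Acad. Sci. Paris Sér. I Math. **296** (1983), 869-871.

[C2] U. Cegrell, *Convergence in capacity*. arXiv:math/0505218.

[H] Pham Hoang Hiep, *Convergence in capacity and applications*. Math. Scand. **107** (2010), 90-102.

[H-T-T] Nguyen Xuan Hong, Nguyen Van Trao and Tran Van Thuy, *Convergence in capacity of plurisubharmonic functions with given boundary values*. arXiv:1601.03152.

[K] S. Kołodziej, *The complex Monge-Ampère equation and pluripotential theory*. Mem. Amer. Math. Soc. **178** (2005), no. 840.

[L] P. Lelong, *Discontinuité et annulation de l'opérateur de Monge-Ampère complexe*. Lecture Notes in Math. **1028**, Springer-Verlag, Berlin (1983), 219-224.

[X1] Y. Xing, *Continuity of the complex Monge-Ampère operator*. Proc. Amer. Math. Soc. **124** (1996), 457-467; arXiv:math/9406201.

[X2] Y. Xing, *Convergence in capacity*. Ann. Inst. Fourier **58** (2008), 1839-1861.
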